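\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\ges{\gtrsim}

\begin{document}
\title[Cyclically monotone Poisson matchings: an elementary proof]
{Non-existence of stationary cyclically monotone Poisson matchings in 2d:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huesmann, Mattesini and Otto that a
stationary matching of two independent Poisson processes in dimension $d\le2$
cannot be cyclically monotone. In place of the harmonic approximation theorem we
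use a reverse H\"older inequality, obtained by testing the conservation of mass
with the potential of the matching. Neither the asymptotics of the bipartite
matching problem nor ergodicity are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{X\}$ and $\{Y\}$ be locally finite subsets of $\R^d$, with counting measures
$\mu=\sum_X\delta_X$ and $\nu=\sum_Y\delta_Y$. A matching is a bijection
$T\colon\{X\}\to\{Y\}$. It is called cyclically monotone if
\[
\sum_{n=1}^N T(X_n)\cdot(X_n-X_{n-1})\ge0
\quad\mbox{for all}\;X_1,\dots,X_N=X_0\;\mbox{in}\;\{X\},
\]
which says that the quadratic cost cannot be lowered by rematching finitely many
points. The case $N=2$ is monotonicity,
\begin{equation}\label{eq:mon}
(T(X')-T(X))\cdot(X'-X)\ge0 .
\end{equation}

\medskip

Now let the triple $(\{X\},\{Y\},T)$ be random, in the sense that the numbers
\[
N_{U,V}:=\#\{X\in U\,|\,T(X)\in V\},\qquad U,V\subset\R^d\;\mbox{Borel},
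\]
are random variables. The matching is called stationary if the law of the triple
does not change when both point sets, together with the pairs, are shifted by
$z\in\Z^d$. All we need from this is that $N_{z+U,z+V}$ is distributed like
$N_{U,V}$.\footnote{It is enough to know measurability and equality in law for
bounded $U$, since both pass to monotone limits.}

\begin{theorem}\label{thm:main}
Let $d\le2$, and let $\{X\}$ and $\{Y\}$ be independent Poisson point processes of
unit intensity in $\R^d$. Then no stationary matching of $\{X\}$ and $\{Y\}$ is
almost surely cyclically monotone.
\end{theorem}

This is the main result of Huesmann, Mattesini and Otto \cite[Theorem 1.1]{HMO},
who state it for ergodic matchings. It belongs to a line of work on the geometry of
Poisson matchings \cite{HoPePeSc09,Ho11,HoJaWa22} and on optimal couplings of random
measures \cite{HuSt13}. In particular, Holroyd, Janson and W\"astlund
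\cite{HoJaWa22} treat $d=1$ in detail, and show that for $d=2$ stationary locally
optimal matchings do exist for the cost $|x-y|^\gamma$ with $\gamma<1$.

\medskip

The proof in \cite{HMO} has two substantial ingredients. One is the harmonic
approximation theorem of Goldman, Huesmann and Otto \cite{GHO}, see also
\cite{KoOt}. The other is a local, almost sure version of both the upper and the lower
bound of Ajtai, Koml\'os and Tusn\'ady \cite{AKT84}, which is derived from martingale and
concentration arguments. The extension to all $\gamma>1$ in \cite{HMOp} has the same
structure, and harmonic approximation also underlies the recent displacement
bounds in \cite{GKT}. Our proof, which is for the quadratic cost only, uses neither
ingredient. Apart from elementary probability it relies on Rockafellar's theorem,
the Sobolev--Poincar\'e inequality, and the formula for the Green function of a disk.

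\begin{remark}
For $d=2$, stationarity enters only through Lemma \ref{lem:L0}. The proof therefore
provides an $\eps>0$ such that every cyclically monotone matching of the two processes,
stationary or not, satisfies
\[
\limsup_{R\uparrow\infty}\frac1{R^2}\,
\EE\,\#\{X\in B_R\,|\,|T(X)-X|>\eps\ln^\frac12R\}>0 .
\]
\end{remark}

Several of the ideas below are borrowed. From \cite{HMO} we keep the plan of passing
from an $L^0$- to an $L^\infty$-estimate, of iterating over scales, and of playing two
integrability exponents against each other. The linear equation \eqref{eq:zeta} comes
from the ansatz of Caracciolo et al.\ \cite{CaLuPaSi14}. Its use for lower bounds,
together with the second and fourth moments of the gradient of its solution, follows
Ambrosio, Stra and Trevisan \cite{AmStTr19}. The implication \eqref{eq:spread} is
the usual mechanism behind $L^\infty$-bounds in optimal transport, cf.\ \cite{BJR} and
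\cite[Lemma 2.9]{GHO}, and Lemma \ref{lem:density} is a discrete form of McCann's
density bound for the displacement interpolation \cite{McC}. Finally, combining a
Caccioppoli estimate with the Sobolev--Poincar\'e inequality is the classical route to
reverse H\"older inequalities for elliptic equations \cite[Chapter V]{Gia}. Our
contribution is the observation that this route is open for the matching itself,
without any linearization error to control, and that it suffices for the theorem.

\subsection{Main steps in the proof of Theorem \ref{thm:main}}\label{sec:steps}

The case $d=1$ takes a few lines, see Section \ref{sec:1d}. Until then $d=2$, and we
suppose that $T$ is stationary and cyclically monotone. We write
\[
v(X):=T(X)-X,\qquad
E_p(R):=\Big(\frac1{R^2}\sum_{X\in B_R}|v(X)|^p\Big)^\frac1p ,
\]
where $B_R(x)$ is the open disk and $B_R=B_R(0)$. With a radius $R$ we associate the
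length
\[
r:=10\ln^\frac12R .
\]
We fix $R_0$ such that $1\le r\le\frac R{100}$ for all $R\ge R_0$, and only consider
such $R$. For a function $f$ let $f_r(x)$ be its average over $B_r(x)$, and likewise
$\mu_r(x):=\mu(B_r(x))/|B_r|$. Let $\zeta$ be the Lipschitz function on $\R^2$
determined by
\begin{equation}\label{eq:zeta}
-\Delta\zeta=\nu_r-\mu_r\;\;\mbox{in}\;B_{2R},\qquad
\zeta=0\;\;\mbox{outside of}\;B_{2R}.
\end{equation}
Since $T$ is a bijection, every Lipschitz function $f$ vanishing outside of $B_{2R}$
satisfies
\begin{equation}\label{eq:test}
\sum_X\big(f_r(T(X))-f_r(X)\big)=\int f\,(\nu_r-\mu_r)=\int\nabla f\cdot\nabla\zeta .
\end{equation}
The proof consists in using this identity with two different test functions.

\medskip

Given a small $\eps>0$, we call $R\ge R_0$ \emph{good} if
\begin{gather}
\#\{X\in B_{6R}\,|\,|v(X)|>\eps r\}\le\eps^4R^2,\label{eq:G1}\\
\tfrac1K\le\mu_r,\nu_r\le K\quad\mbox{on}\;B_{6R},\label{eq:G2}\\
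\int|\nabla\zeta|^2\ge\tfrac1KR^2r^2\quad\mbox{and}\quad
\int|\nabla\zeta|^4\le KR^2r^4 .\label{eq:G3}
\end{gather}
The first condition comes from stationarity, see Lemma \ref{lem:L0}. The other two
do not involve $T$, and are the subject of Lemma \ref{lem:poisson}, which also fixes
the universal constant $K$. The two lemmas give a universal $c>0$ such that
\begin{equation}\label{eq:often}
\liminf_{R\uparrow\infty}\P(R\;\mbox{is good})\ge c\quad\mbox{for every}\;\eps>0 .
\end{equation}

\medskip

The rest of the argument is deterministic. Let $R$ be good. By cyclical monotonicity,
$v$ has a potential $u$ with $u(T(X))-u(X)\ge\frac12|v(X)|^2$. Taking for $f$ a cut-off
version of $u$ leads to the reverse H\"older
inequality\footnote{We write $A\les B$ for $A\le CB$ with a universal constant $C$,
and $A\sim B$ if also $B\les A$. In particular, $C$ never depends on $\eps$, on $R$, or on
the realization.}
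\[
E_2(R)\les r+E_{4/3}(5R),
\]
see Lemma \ref{lem:key}. Taking $f=\zeta$ leads to the lower bound
\[
r\les E_{4/3}(5R),
\]
see Lemma \ref{lem:lower}. The exponent $\frac43$ is convenient because in the plane
its H\"older conjugate and its Sobolev conjugate are both equal to $4$. Since
\eqref{eq:G1} makes $E_{4/3}(5R)$ much smaller than $r+E_2(5R)$, the quantity $E_2$
has to grow by a factor $\ges\frac1\eps$ between $R$ and $5R$. But monotonicity only
permits polynomial growth, see Lemma \ref{lem:Linfty}. So good radii are rare: for all
sufficiently small $\eps$, almost surely,
\begin{equation}\label{eq:rare}
\frac1n\#\{k\in\{1,\dots,n\}\,|\,5^kR_0\;\mbox{is good}\}\les\frac1{\ln\frac1\eps}
\quad\mbox{for all}\;n\ge1,
\end{equation}
see Lemma \ref{lem:rare}. Taking the expectation in \eqref{eq:rare} and letting
$n\uparrow\infty$, we get from \eqref{eq:often} that $c\les1/\ln\frac1\eps$. This is
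false for small $\eps$, which proves Theorem \ref{thm:main} for $d=2$.

\section{Proofs}

\subsection{The $L^0$-estimate}

\begin{lemma}\label{lem:L0}
For every $\eps>0$, the probability of \eqref{eq:G1} tends to $1$ as $R\uparrow\infty$.
\end{lemma}

\begin{proof}
Let $Q:=[0,1)^2$ and $V:=\{y\,|\,|y|>\eps r-2\}$. Cover $B_{6R}$ by $\les R^2$ squares
$z+Q$ with $z\in\Z^2$. If $X\in z+Q$ and $|v(X)|>\eps r$, then $T(X)\in z+V$. Hence by
stationarity the left-hand side of \eqref{eq:G1} has expectation
$\les R^2\,\EE N_{Q,V}$. As $R\uparrow\infty$ we have $N_{Q,V}\to0$ almost surely, and
$N_{Q,V}\le\mu(Q)$, so that $\EE N_{Q,V}\to0$. Markov's inequality gives the claim.
\end{proof}

\subsection{Two consequences of monotonicity}\label{sec:mon}

In Sections \ref{sec:mon}--\ref{sec:rare} we fix a realization for which $T$ is
cyclically monotone, and assume that $\eps$ is below a universal threshold. Since
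$\int_{B_{s-r}(x)}\mu_r\le\mu(B_s(x))\le\int_{B_{s+r}(x)}\mu_r$, and likewise for
$\nu$, condition \eqref{eq:G2} implies
\begin{equation}\label{eq:count}
\mu(B_s(x))\sim s^2\sim\nu(B_s(x))\quad\mbox{if}\;s\ge2r\;\mbox{and}\;
B_{s+r}(x)\subset B_{6R}.
\end{equation}

\begin{lemma}\label{lem:Linfty}
Let $R$ be good. If $X\in B_{5R}$ or $T(X)\in B_{5R}$, then $|v(X)|\le R$.
\end{lemma}

\begin{proof}
{\sc Step 1}. A large displacement is shared by the points in front of it. Let $s>0$,
and let $x,p,x',p'\in\R^2$ satisfy $p\neq0$ and $((x'+p')-(x+p))\cdot(x'-x)\ge0$. Then
\begin{equation}\label{eq:spread}
x'\in B_s\big(x+2s\tfrac p{|p|}\big)\quad\Longrightarrow\quad|p|\le3|p'|+9s .
\end{equation}
Indeed, for such $x'$ we have $|x'-x|\le3s$ and
\[
s|p|\le p\cdot(x'-x)\le p'\cdot(x'-x)+|x'-x|^2\le3s|p'|+9s^2 .
\]

\medskip

{\sc Step 2}. Conclusion. Let $s:=\frac R{10}$. Every disk $B_s(z)\subset B_{6R}$
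contains both $X'$ and $T(X')$ for some $X'$ with $|v(X')|\le r$. This is because
$r\le\frac s2$, and because $B_{s/2}(z)$ contains $\ges R^2$ points of $\{X\}$ by
\eqref{eq:count}, of which at most $\eps^4R^2$ have $|v|>r$ by \eqref{eq:G1}.

We may assume $v(X)\ne0$. If $X\in B_{5R}$, we use \eqref{eq:spread} with
$(x,p)=(X,v(X))$ and $(x',p')=(X',v(X'))$. If $T(X)\in B_{5R}$, we use it with
$(x,p)=(T(X),-v(X))$ and $(x',p')=(T(X'),-v(X'))$. In both cases $X'$ is the point just
found for $z=x+2s\frac p{|p|}$, and the hypothesis of Step 1 is \eqref{eq:mon}. We obtain
$|v(X)|\le3r+9s\le R$.
\end{proof}

The sum in \eqref{eq:test} may be restricted to the finite set
\[
S:=\{X\,|\,X\in B_{2R+r}\;\mbox{or}\;T(X)\in B_{2R+r}\}.
\]
Write $X_t:=(1-t)X+tT(X)$. For good $R$, Lemma \ref{lem:Linfty} shows that
\begin{equation}\label{eq:S}
B_r(X_t)\subset B_{4R}\quad\mbox{for all}\;X\in S\;\mbox{and}\;t\in[0,1].
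\end{equation}

\begin{lemma}\label{lem:density}
Let $R$ be good. For every $t\in[0,1]$ and every measurable $g\ge0$ on $B_{4R}$,
\[
\sum_{X\in S}g_r(X_t)\les\int_{B_{4R}}g .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and \eqref{eq:S}, it is enough to show that for every $z$ there are
$\les r^2$ points $X\in S$ with $X_t\in B_r(z)$. By \eqref{eq:mon}, any two of them satisfy
\[
(1-t)^2|X-X'|^2+t^2|T(X)-T(X')|^2\le|X_t-X_t'|^2<4r^2 .
\]
Thus these points (if $t\le\frac12$) or their images under $T$ (if $t\ge\frac12$) all lie
in one disk of radius $4r$ with center in $B_{4R}$. Now use \eqref{eq:count}.
\end{proof}

\subsection{Key step: A reverse H\"older inequality}

\begin{lemma}\label{lem:key}
If $R$ is good, then $E_2(R)\les r+E_{4/3}(5R)$.
\end{lemma}

\begin{proof}
Set $m:=r+E_{4/3}(5R)$, and let $\|\cdot\|_p$ be the norm of $L^p(B_{4R})$.

\medskip

{\sc Step 1}. The potential. By Rockafellar's theorem \cite[Theorem 24.8]{Roc}, cyclical
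monotonicity yields a convex $\psi\colon\R^2\to\R\cup\{+\infty\}$ such that, for every
$X$, the value $\psi(X)$ is finite and $T(X)\in\partial\psi(X)$. By \eqref{eq:G2}, every
open half-plane whose boundary meets $B_{5R}$ contains a point of $\{X\}$. So the convex
hull of $\{X\}$ contains $B_{5R}$. Therefore $\psi$ is finite on $B_{5R}$, and thus Lipschitz on
$B_{4R}$. Let
\[
u(x):=\psi(x)-\tfrac12|x|^2,
\]
where we add a constant to $\psi$ to achieve $\int_{B_{4R}}u=0$. In terms of $u$, the
subgradient inequality reads
\begin{equation}\label{eq:semi}
u(y)-u(x)\ge p\cdot(y-x)-\tfrac12|y-x|^2\quad\mbox{whenever}\;x+p\in\partial\psi(x).
\end{equation}
This applies to $(x,p)=(X,v(X))$, and to $(x,p)=(x,\nabla u(x))$ for almost every
$x\in B_{4R}$. Since $\partial\psi$ is monotone, any two such pairs are admissible in
\eqref{eq:spread}.

\medskip

{\sc Step 2}. The potential is controlled by the displacement:
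\begin{equation}\label{eq:u}
\|u\|_4\les\|\nabla u\|_{4/3}\les R^\frac32m .
\end{equation}
The first estimate is the Sobolev--Poincar\'e inequality for functions of mean zero on a
disk \cite[Section 4.5.2]{EvGa}, whose constant does not depend on the radius by scaling.
For the second, let $u$ be differentiable at $x\in B_{4R}$ with $p:=\nabla u(x)\ne0$. By
\eqref{eq:G2}, the disk $B_r(x+2r\frac p{|p|})\subset B_{3r}(x)$ contains $\ges r^2$
points $X$. By \eqref{eq:spread}, each of them satisfies $|p|\le3|v(X)|+9r$. Raising this
to the power $\frac43$ and averaging over these points gives
\[
|\nabla u(x)|^\frac43\les r^\frac43+\frac1{r^2}\sum_{X\in B_{3r}(x)}|v(X)|^\frac43 .
\]
The integral of the right-hand side over $x\in B_{4R}$ is $\les R^2m^\frac43$, as claimed.

\medskip

{\sc Step 3}. The potential increases along the pairs. Let $X\in S$ and $Y=T(X)$. For
almost every $h\in B_r$, two applications of \eqref{eq:semi} give
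\begin{align*}
u(Y+h)-u(X)&\ge v(X)\cdot(v(X)+h)-\tfrac12|v(X)+h|^2=\tfrac12|v(X)|^2-\tfrac12|h|^2,\\
u(X)-u(X+h)&\ge-\nabla u(X+h)\cdot h-\tfrac12|h|^2 .
\end{align*}
Adding the two lines, we find
\begin{equation}\label{eq:gain}
\tfrac12|v(X)|^2\le u(Y+h)-u(X+h)+r\big(|\nabla u(X+h)|+r\big).
\end{equation}

\medskip

{\sc Step 4}. Testing with the potential. Let $\eta\colon\R^2\to[0,1]$ be
$\frac2R$-Lipschitz, equal to $1$ on $B_{3R/2}$, and equal to $0$ outside of $B_{2R}$. We
multiply \eqref{eq:gain} by $\eta(X+h)$ and use
\[
\eta(X+h)\,u(Y+h)\le(\eta u)(Y+h)+\tfrac2R|v(X)|\,|u(Y+h)| .
\]
Then we average over $h\in B_r$, sum over $X\in S$, and apply \eqref{eq:test} to
$f=\eta u$. Since $\eta(X+h)=1$ for $X\in B_R$, the outcome is
\[
\frac12\sum_{X\in B_R}|v(X)|^2\le\int\nabla(\eta u)\cdot\nabla\zeta
+\frac2R\sum_{X\in S}|v(X)|\,|u|_r(T(X))
+r\sum_{X\in S}(|\nabla u|+r)_r(X).
\]
We estimate the three terms by H\"older's inequality and \eqref{eq:u}. For the first we
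also use $\|\nabla\eta\|_2\les1$ and \eqref{eq:G3}. For the other two we use
$(|u|_r)^4\le(u^4)_r$ and Lemma \ref{lem:density} with $t=1$ and $t=0$:
\begin{align*}
\int\nabla(\eta u)\cdot\nabla\zeta
&\le\big(\|\nabla u\|_{4/3}+\|\nabla\eta\|_2\|u\|_4\big)\|\nabla\zeta\|_4
\les R^\frac32m\cdot R^\frac12r,\\
\frac1R\sum_{X\in S}|v(X)|\,|u|_r(T(X))
&\les\frac1R\Big(\sum_{X\in B_{5R}}|v(X)|^\frac43\Big)^\frac34\|u\|_4
\les\frac1R\cdot R^\frac32m\cdot R^\frac32m,\\
r\sum_{X\in S}(|\nabla u|+r)_r(X)
&\les r\big(R^\frac12\|\nabla u\|_{4/3}+R^2r\big)\les R^2rm .
\end{align*}
As $r\le m$, each term is $\les R^2m^2$. Hence $E_2(R)\les m$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
If $R$ is good, then $r\les E_{4/3}(5R)$.
\end{lemma}

\begin{proof}
The function $\zeta_r$ is continuously differentiable, with
$|\nabla\zeta_r|^4\le(|\nabla\zeta|^4)_r$. By \eqref{eq:test} with $f=\zeta$, H\"older's
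inequality, and Lemma \ref{lem:density},
\[
\int|\nabla\zeta|^2=\int_0^1\sum_{X\in S}v(X)\cdot\nabla\zeta_r(X_t)\,dt
\les\Big(\sum_{X\in B_{5R}}|v(X)|^\frac43\Big)^\frac34\Big(\int|\nabla\zeta|^4\Big)^\frac14 .
\]
By \eqref{eq:G3} this gives $R^2r^2\les R^\frac32E_{4/3}(5R)\cdot R^\frac12r$.
\end{proof}

\subsection{Good radii are rare}\label{sec:rare}

\begin{lemma}\label{lem:rare}
The number $N$ of good radii among $5R_0,\dots,5^nR_0$ satisfies $N\ln\frac1\eps\les n$.
\end{lemma}

\begin{proof}
Let $R$ be good. The points with $|v(X)|\le\eps r$ contribute $\les\eps r$ to
$E_{4/3}(5R)$, by \eqref{eq:count}. The others contribute at most $\eps E_2(5R)$, by
\eqref{eq:G1} and H\"older's inequality with $\frac34=\frac14+\frac12$. So Lemmas
\ref{lem:key} and \ref{lem:lower} yield
\[
r+E_2(R)\les E_{4/3}(5R)\les\eps r+\eps E_2(5R).
\]
For small $\eps$ we can absorb $\eps r$ on the left, which leaves
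$1+E_2(R)\les\eps E_2(5R)$. Moreover, $E_2(5R)\les R$ by Lemma \ref{lem:Linfty} and
\eqref{eq:count}. In terms of the increasing function $F(R):=R+RE_2(R)$, we thus have a
universal $C\ge1$ such that
\[
F(R)\le C\eps F(5R)\quad\mbox{and}\quad F(5R)\le CR^2\quad\mbox{for every good}\;R .
\]
We may assume $C\eps\le\eps^\frac12$ and $N\ge1$. Let $\rho_1<\dots<\rho_N$ be the good
radii in question. Since $5\rho_i\le\rho_{i+1}$,
\[
1\le F(\rho_1)\le\eps^\frac N2F(5\rho_N)\le\eps^\frac N2\,CR_0^2\,25^n .
\]
It remains to take the logarithm.
\end{proof}

\subsection{Estimates on the Poisson processes}

\begin{lemma}\label{lem:poisson}
There are universal constants $K<\infty$ and $c>0$ such that, for all sufficiently large
$R$, conditions \eqref{eq:G2} and \eqref{eq:G3} hold together with probability at least $c$.
\end{lemma}

\begin{proof}
{\sc Step 1}. The densities. Tile the plane by half-open squares of side length
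$\frac r2$. By Chernoff's bound, a Poisson variable of mean $a=\frac{r^2}4=25\ln R$ lies
outside of $[\frac a2,2a]$ with probability at most $2e^{-a/8}\le2R^{-3}$. So with
probability tending to $1$, each of the $\les R^2$ squares that meet $B_{7R}$ contains
between $\frac a2$ and $2a$ points of each process. A disk of radius $r$ contains one square
and is covered by $25$ squares. Hence for $K\ge8\pi$, the probability of \eqref{eq:G2}
tends to $1$.

\medskip

{\sc Step 2}. Representation of $\nabla\zeta$. With $z^*:=4R^2z/|z|^2$, the Green function
of $B_{2R}$ and its gradient are
\[
G(x,z)=\frac1{2\pi}\ln\frac{|z|\,|x-z^*|}{2R\,|x-z|},\qquad
2\pi\nabla_xG(x,z)=\frac{x-z^*}{|x-z^*|^2}-\frac{x-z}{|x-z|^2}.
\]
For $x\in B_{2R}$ we have
\begin{equation}\label{eq:rep}
\nabla\zeta(x)=\int k_x\,(d\nu-d\mu),\quad\mbox{where}\quad
k_x(y):=\frac1{|B_r|}\int_{B_r(y)\cap B_{2R}}\nabla_xG(x,z)\,dz .
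\end{equation}
From $G\ge0$ we get $|x-z^*|\ge|x-z|$, and thus $|\nabla_xG(x,z)|\les|x-z|^{-1}$. Therefore
$|k_x(y)|\les(r+|x-y|)^{-1}$. Since $k_x$ vanishes outside of $B_{3R}$,
\begin{equation}\label{eq:kup}
\int|k_x|^2\les\ln R\quad\mbox{and}\quad\int|k_x|^4\les1\qquad\mbox{for}\;x\in B_{2R}.
\end{equation}
Now let $x\in B_R$ and $r<|x-y|<\frac R2$, so that $B_r(y)\subset B_{2R}$. By the mean
value property, the average of $\frac{x-z}{|x-z|^2}$ over $z\in B_r(y)$ equals
$\frac{x-y}{|x-y|^2}$. Since $|x-z^*|\ge R$, it follows that
$2\pi|k_x(y)|\ge\frac1{|x-y|}-\frac1R\ge\frac1{2|x-y|}$. Hence for large $R$,
\begin{equation}\label{eq:klow}
\int|k_x|^2\ges\ln\frac R{2r}\ges\ln R\qquad\mbox{for}\;x\in B_R .
\end{equation}

\medskip

{\sc Step 3}. Moments. For bounded $k\colon\R^2\to\R$ of compact support, the variable
$I:=\int k\,(d\nu-d\mu)$ satisfies $\ln\EE e^{tI}=2\int(\cosh(tk)-1)$. Expanding in $t$,
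\[
\EE I^2=2\int k^2,\qquad\EE I^4=12\Big(\int k^2\Big)^2+2\int k^4 .
\]
We apply this to the two components of \eqref{eq:rep} and integrate over $x$. Since
$r^2\sim\ln R$, the bounds \eqref{eq:kup} and \eqref{eq:klow} show that
\[
A:=\frac1{R^2r^2}\int|\nabla\zeta|^2\quad\mbox{and}\quad
A':=\frac1{R^2r^4}\int|\nabla\zeta|^4
\]
satisfy $\EE A\ges1$ and $\EE A'\les1$. By Cauchy--Schwarz, $A^2\le4\pi A'$. So the
Paley--Zygmund inequality gives a universal $c>0$ with
\[
\P\big(A\ge\tfrac12\EE A\big)\ge\frac{(\EE A)^2}{4\,\EE A^2}\ge3c .
\]
Choose a universal $K\ge8\pi$ so large that $\frac1K\le\frac12\EE A$ and
$\P(A'>K)\le\frac1K\EE A'\le c$. Then \eqref{eq:G3} has probability at least $2c$, and
Step 1 completes the proof.
\end{proof}

\subsection{The case $d=1$}\label{sec:1d}

For completeness we include the well-known argument, cf.\ \cite{Ho11,HoJaWa22}.

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=1$]
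Suppose that $T$ is stationary and cyclically monotone. By \eqref{eq:mon} it is increasing.
For $n\in\Z$, let $M_n$ be the number of pairs $(X,T(X))$ with exactly one member in
$(-\infty,n]$. Pick points $X_-\le n<X_+$ of $\{X\}$. For every pair counted by $M_n$, the
point $T(X)$ lies in $(n,T(X_+))$ or in $(T(X_-),n]$. Hence $M_n$ is almost surely finite,
and by stationarity its law does not depend on $n$. Because of
\[
|\mu((0,n])-\nu((0,n])|\le M_0+M_n ,
\]
the left-hand side is tight as $n\uparrow\infty$. This contradicts the central limit theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKT84}
M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady.
\newblock On optimal matchings.
\newblock {\em Combinatorica}, 4:259--264, 1984.

\bibitem{AmStTr19}
L.~Ambrosio, F.~Stra, and D.~Trevisan.
\newblock A PDE approach to a 2-dimensional matching problem.
\newblock {\em Probab. Theory Related Fields}, 173:433--477, 2019.

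\bibitem{BJR}
G.~Bouchitt\'e, C.~Jimenez, and M.~Rajesh.
\newblock A new $L^\infty$ estimate in optimal mass transport.
\newblock {\em Proc. Amer. Math. Soc.}, 135:3525--3535, 2007.

\bibitem{CaLuPaSi14}
S.~Caracciolo, C.~Lucibello, G.~Parisi, and G.~Sicuro.
\newblock Scaling hypothesis for the Euclidean bipartite matching problem.
\newblock {\em Phys. Rev. E}, 90:012118, 2014.

\bibitem{EvGa}
L.~C. Evans and R.~F. Gariepy.
\newblock {\em Measure Theory and Fine Properties of Functions}.
\newblock CRC Press, 1992.

\bibitem{Gia}
M.~Giaquinta.
\newblock {\em Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}.
\newblock Princeton University Press, 1983.

\bibitem{GHO}
M.~Goldman, M.~Huesmann, and F.~Otto.
\newblock Quantitative linearization results for the Monge-Amp\`ere equation.
\newblock {\em Comm. Pure Appl. Math.}, 74:2483--2560, 2021.

\bibitem{GKT}
M.~Goldman, L.~Koch, and D.~Trevisan.
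\newblock Large-scale regularity theory for optimal $p$-transport maps and application to
concentration in the matching problem.
\newblock arXiv:2611.25660, 2026.

\bibitem{Ho11}
A.~E. Holroyd.
\newblock Geometric properties of Poisson matchings.
\newblock {\em Probab. Theory Related Fields}, 150:511--527, 2011.

\bibitem{HoJaWa22}
A.~E. Holroyd, S.~Janson, and J.~W\"astlund.
\newblock Minimal matchings of point processes.
\newblock {\em Probab. Theory Related Fields}, 184:571--611, 2022.

\bibitem{HoPePeSc09}
A.~E. Holroyd, R.~Pemantle, Y.~Peres, and O.~Schramm.
\newblock Poisson matching.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45:266--287, 2009.

\bibitem{HMO}
M.~Huesmann, F.~Mattesini, and F.~Otto.
\newblock There is no stationary cyclically monotone Poisson matching in 2d.
\newblock {\em Probab. Theory Related Fields}, 187:629--656, 2023. arXiv:2109.13590.

\bibitem{HMOp}
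M.~Huesmann, F.~Mattesini, and F.~Otto.
\newblock There is no stationary $p$-cyclically monotone Poisson matching in 2d.
\newblock {\em Electron. J. Probab.}, 29, article no.~106, 2024.

\bibitem{HuSt13}
M.~Huesmann and K.-T. Sturm.
\newblock Optimal transport from Lebesgue to Poisson.
\newblock {\em Ann. Probab.}, 41:2426--2478, 2013.

\bibitem{KoOt}
L.~Koch and F.~Otto.
\newblock Lecture notes on the harmonic approximation to quadratic optimal transport.
\newblock arXiv:2303.14462, 2023.

\bibitem{McC}
R.~J. McCann.
\newblock A convexity principle for interacting gases.
\newblock {\em Adv. Math.}, 128:153--179, 1997.

\bibitem{Roc}
R.~T. Rockafellar.
\newblock {\em Convex Analysis}.
\newblock Princeton University Press, 1970.

\end{thebibliography}
\end{document}
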